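\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\HJ}{HJ}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Normal functors on compacta are metrizable, but not always uniformly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
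We settle the existence problem for metrizations and for uniform metrizations, in the sense of Fedorchuk, of normal functors on compact Hausdorff spaces. Every normal functor is metrizable. More generally, a seminormal functor is metrizable precisely when it sends finite-dimensional cubes to metrizable spaces, and the metrization may then be chosen to preserve all Lipschitz constants. No finiteness of supports is assumed. On the other hand, we construct a normal functor none of whose metrizations is uniform. Both proofs measure the elements of $FX$ through presheaves on $X$, following the Yoneda description of lax extensions from enriched category theory.
\end{abstract}

\begin{keyword}
normal functor \sep metrizable functor \sep uniformly metrizable functor \sep Yoneda embedding \sep lax extension \sep Hales--Jewett theorem

MSC[2020]: 54B30 \sep 54E35 \sep 18D20 \sep 05D10
\end{keyword}

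\end{frontmatter}

\section{Introduction}

For a compact metric space $X$, the Hausdorff metric on the hyperspace $\exp X$ and the Kantorovich metric on the space $PX$ of probability measures are given by one formula,
\[d(a,b)=\inf\{e(c)\mid c\in F(X\times X),\ F\pi_1(c)=a,\ F\pi_2(c)=b\}.\tag{$*$}\]
Here $e(c)$ is the maximum of $d$ on $c$ when $F=\exp$, and the integral of $d$ when $F=P$. Both functors are \emph{normal} in the sense of Shchepin \cite{Shchepin}. Fedorchuk \cite{Fedorchuk} (see also \cite[\S3.9]{TZ}) axiomatized what the two metrics have in common. A functor $F$ is \emph{metrizable} if metrics can be extended from $X$ to $FX$ so that topologies, diameters and isometric embeddings are respected. It is \emph{uniformly metrizable} if, in addition, the iterates $F^nf$ of every continuous map $f$ can be made uniformly equicontinuous. The second property is what makes the completed infinite iterate of $F$ a functor. The basic existence problem of this theory has two parts:
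\begin{center}
\emph{Is every normal functor metrizable? Is every normal functor uniformly metrizable?}
\end{center}

To our knowledge, neither part has been answered. Much of the literature treats one functor at a time: hyperspaces and probability measures in \cite{Fedorchuk}, for instance, and idempotent measures in \cite{ZT,Kholturaev}. Pikhurko's general method for extending pseudometrics \cite{Pikhurko} presupposes a suitable operator $C(X)\to C(FX)$. The closest earlier work is that of Banakh, Brydun, Karchevska and Zarichnyi \cite{BBKZ}, which develops results of Shukel' and Radul. They construct distances for functors with finite supports, prove that Lipschitz maps are preserved, and use injective envelopes to obtain a variant that preserves isometric embeddings. For an arbitrary normal functor, however, supports may be infinite and may depend discontinuously on the element. Moreover, couplings need not compose, so that the usual proof of the triangle inequality for $(*)$ is unavailable.

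The last difficulty is familiar from the theory of lax extensions, where $(*)$ corresponds to Barr's extension of a functor to relations \cite{Barr}. A remedy was introduced in \cite{ACT} and developed by Lai and Tholen \cite{LT}: factor a distributor $\phi$ from $X$ to $Y$ through the space of presheaves on $X$, and apply the functor there. With $\sy x=d(-,x)$ and $\overleftarrow{\phi}y=\phi(-,y)$, their extension reads, in metric notation,
\[\overline{F}\phi(a,b)=d\big(F\sy(a),F\overleftarrow{\phi}(b)\big).\tag{$**$}\]
They show that it preserves identities exactly when $F$ keeps the Yoneda embeddings $\sy$ fully faithful, that is, isometric. This is an instance of Fedorchuk's first axiom. We use the idea behind $(**)$ twice, although we need no theorem from enriched category theory.

In Section 3 it serves to \emph{construct} metrics. We compare elements of $FX$ through their images under finite families of presheaves, as one does for Kantorovich liftings \cite{BBKK,GHNSW1}. The work lies in finding, for an arbitrary $F$, tests that recover the topology of $FX$ and behave well under rescaling. The result is that \emph{every normal functor is metrizable}, with preservation of Lipschitz constants. In fact, we characterize the metrizable seminormal functors (Theorem \ref{metrizable}).

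In Section 4 the formula serves to \emph{estimate} an unknown metrization. Fedorchuk's axioms do not require non-expansive maps to be preserved, but the case $Y=1$ of $(**)$ still makes sense, and it gives lower bounds that hold for all metrizations. In Section 5 we combine these bounds with the Hales--Jewett theorem to obtain \emph{a normal functor that is not uniformly metrizable} (Theorem \ref{nonuniform}).

\section{Normal functors and their metrizations}

A \emph{compactum} is a compact Hausdorff space. We put $I=[0,1]$. Products and function spaces carry the sup-metric, and $\dist(A,B)=\inf\{d(x,y)\mid x\in A,\ y\in B\}$.

An endofunctor $F$ of the category of compacta is \emph{seminormal} if it preserves the empty space, the one-point space, embeddings, intersections of families of closed subspaces, and limits of inverse systems. It is \emph{normal} if it also preserves surjections, preimages of closed subspaces, and the weight of infinite compacta.

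Let $F$ be seminormal. For $A\subseteq X$ closed we regard $FA$ as a subspace of $FX$. Every $a\in FX$ has a non-empty \emph{support} $\supp a$, the least closed $A$ with $a\in FA$. We identify $x\in X$ with the only element of $F\{x\}$. This is a natural embedding $X\subseteq FX$; its continuity is a special case of the following standard fact (cf.\ \cite{Shchepin}).

\begin{lem}\label{joint}
For compact metric spaces $X,Y$, the map $C(X,Y)\times FX\to FY$, $(f,a)\mapsto Ff(a)$, is continuous.
\end{lem}

\begin{proof}
Let a net $(f_i,a_i)$ converge to $(f,a)$. Put $b_i=F(1_X,f_i)(a_i)\in F(X\times Y)$ and $\Gamma_\ep=\{(x,y)\mid d(fx,y)\leq\ep\}$. Every cluster point $b$ of $(b_i)$ lies in $\bigcap_{\ep>0}F\Gamma_\ep=F\Gamma_0$ and satisfies $F\pi_1(b)=a$. Since $\pi_1:\Gamma_0\to X$ is a homeomorphism, $b=F(1_X,f)(a)$. Hence $(b_i)$ converges to this element, and it remains to apply $F\pi_2$.
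\end{proof}

A \emph{metrization} of $F$ \cite{Fedorchuk} assigns to every compact metric space $X$ a metric on $FX$ that induces its topology, in such a way that
\begin{enumerate}
\item[(M1)] $F$ sends isometric embeddings to isometric embeddings;
\item[(M2)] the embedding $X\subseteq FX$ is isometric;
\item[(M3)] $\diam FX=\diam X$.
\end{enumerate}
One then has a chain of metric spaces $X\subseteq FX\subseteq F^2X\subseteq\cdots$, with union $F^+X$. We denote all their metrics by $d$. The metrization is \emph{uniform} if
\begin{enumerate}
\item[(M4)] for every continuous map $f:X\to Y$ of compact metric spaces, $F^+f$ is uniformly continuous; equivalently, the maps $F^nf$, $n\geq0$, are uniformly equicontinuous.
\end{enumerate}
The functor is \emph{(uniformly) metrizable} if it has a (uniform) metrization.

By a \emph{presheaf} on a metric space we mean a non-expansive real function. We shall often use McShane's theorem \cite{McShane}: a Lipschitz function from a subset of a pseudometric space to $\R$, or to $I$, extends to the whole space with the same constant.

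\section{From presheaves on $X$ to a metric on $FX$}

Let $F$ be seminormal, and write $F\R$ for the union of the spaces $F[-n,n]$. The dual formula for the Kantorovich metric uses the mean value of a measure on $\R$. We first show that every $F$ has a substitute for it. The choice of scale in the proof is modelled on Lepski's rule from statistics \cite{Lepski}.

\begin{prop}\label{mean}
There is a map $\lambda:F\R\to\R$ such that
\begin{enumerate}
\item[\rm(a)] $\lambda$ maps $F[p,q]$ continuously into $[p,q]$, whenever $p\leq q$;
\item[\rm(b)] $\lambda(Fg(a))=g(\lambda(a))$, whenever $g(x)=kx+u$ with $k>0$ and $u\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
On $FI$ the function $\min\supp$ is upper semicontinuous and $\max\supp$ is lower semicontinuous, because the sets $F[p,1]$ and $F[0,q]$ are closed. On a normal space, a continuous function can be inserted between an upper semicontinuous function and a larger lower semicontinuous one (the Kat\v{e}tov--Tong theorem \cite{Tong}). So there is a continuous $h:FI\to I$ with $h(F[p,q])\subseteq[p,q]$ for all $[p,q]\subseteq I$.

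For $t\in\R$ and $r>0$, let $\gamma_{t,r}:\R\to I$ be the function $x\mapsto\frac12+\frac{x-t}{r}$, truncated at $0$ and $1$. Put
\[\lambda_r(a)=\int_\R\Big(h\big(F\gamma_{t,r}(a)\big)-\mathbf{1}_{t<0}\Big)\,dt.\]
Then $\lambda_r(x)=x$ for $x\in\R$. For $a\in F[p,q]$ one has $\gamma_{t,r}(p)\leq h(F\gamma_{t,r}(a))\leq\gamma_{t,r}(q)$. Hence the integrand vanishes for $|t|>|p|+|q|+r$, and $\lambda_r(a)\in[p,q]$. By Lemma \ref{joint}, $\lambda_r(a)$ is continuous in $(r,a)\in(0,\infty)\times F[p,q]$. For $g$ as in (b) one has $\gamma_{g(t),kr}\circ g=\gamma_{t,r}$, and a substitution gives
\begin{equation}\label{scale}
\lambda_{kr}(Fg(a))=g(\lambda_r(a)).
\end{equation}

It remains to let $a$ choose its own scale $r$. With $t_+=\max\{t,0\}$, put
\[\sigma(a)=\sup_{0<r\leq r'}\min\big\{r,\ (|\lambda_r(a)-\lambda_{r'}(a)|-r')_+\big\}.\]
On $F[p,q]$ the terms with $r'\geq q-p$ vanish, and those with $r\leq\ep$ are at most $\ep$. Thus $\sigma$ is there a uniform limit of suprema over compact sets of parameters, and is therefore finite and continuous. By (\ref{scale}), $\sigma(Fg(a))=k\sigma(a)$. By definition,
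\[|\lambda_r(a)-\lambda_{r'}(a)|\leq r'+\sigma(a)\leq2r'\quad\text{whenever}\quad\sigma(a)<r\leq r'.\]
Consequently $\lambda(a)=\lim_{r\downarrow\sigma(a)}\lambda_r(a)$ exists, also when $\sigma(a)=0$, and
\[|\lambda(a)-\lambda_{\max\{\sigma(a),\ep\}}(a)|\leq2\ep\quad\text{for all }\ep>0.\]
So $\lambda$ is a uniform limit of continuous maps $F[p,q]\to[p,q]$, which proves (a). Passing to the limit in (\ref{scale}) proves (b).
\end{proof}

The map $\lambda$ will account for the metric of $X$. The remaining elements of $FX$ will be separated by tests that vanish on all elements with small support.

\begin{thm}\label{metrizable}
For a seminormal functor $F$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the space $F(I^n)$ is metrizable for every finite $n$;
\item[\rm(ii)] $F$ is metrizable;
\item[\rm(iii)] $F$ has a metrization with $\Lip Ff=\Lip f$ for every Lipschitz map $f$ of compact metric spaces.
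\end{enumerate}
In particular, every normal functor is metrizable.
\end{thm}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs proof. For $0<\delta\leq1$ let
\[Z_{n,\delta}=\bigcup_{v\in[0,1-\delta]^n}F(v+[0,\delta]^n)=\{a\in F(I^n)\mid\diam\supp a\leq\delta\}.\]
This set is compact by Lemma \ref{joint}, and $\bigcap_\delta Z_{n,\delta}=I^n$. Fix a countable base for each $F(I^n)$. For every $n$, every rational $\delta$ and every basic open set $U$ disjoint from $Z_{n,\delta}$, choose a continuous $h:F(I^n)\to[0,\delta]$ that is positive exactly on $U$. Enumerate the resulting triples as $(n_k,\delta_k,h_k)$, $k\geq1$. Then $h_k$ vanishes on $Z_{n_k,\delta_k}$, and any two distinct $a,b\in F(I^n)$ with $a\notin I^n$ are separated by some $h_k$.

Let $X$ be a compact metric space. We may assume that $D=\diam X>0$. Define pseudometrics on $FX$ by
\begin{align*}
d_0(a,b)&=\sup\big\{|\lambda(F\phi(a))-\lambda(F\phi(b))|\ \big|\ \phi:X\to\R,\ \Lip\phi\leq1\big\},\\
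d_k(a,b)&=\sup\big\{r\,|h_k(F\phi(a))-h_k(F\phi(b))|\ \big|\ r>0,\ \phi:X\to I^{n_k},\ \Lip\phi\leq1/r\big\},
\end{align*}
and put $d_F=\sup_{k\geq0}2^{-k}d_k$.

\emph{Axioms (M2) and (M3).} On $X$ one has $d_0=d$, and $d_k=0$ for $k\geq1$. Proposition \ref{mean}(a) gives $d_0\leq D$. For $k\geq1$, the terms with $r\geq D/\delta_k$ vanish, since then $\diam\phi(X)\leq\delta_k$. The other terms are at most $r\delta_k\leq D$.

\emph{Continuity.} By Proposition \ref{mean}(b), in $d_0$ it suffices to use functions that vanish at a fixed point of $X$. These form a compact set by the Arzel\`a--Ascoli theorem, so $d_0$ is continuous by Lemma \ref{joint}. In $d_k$ the terms with $r\leq\ep$ are at most $\ep$, and the admissible pairs $(r,\phi)$ with $\ep\leq r\leq D/\delta_k$ form a compact set. Hence $d_k$ is a uniform limit of continuous functions. Since $d_k\leq D$ for all $k$, so is $d_F$.

\emph{Separation.} Let $a\neq b$. In view of (M2) we may assume $a\notin X$. Take a dense sequence $(x_i)$ in $X$ and consider the finite parts of the Yoneda embedding,
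\[\phi_n:X\to I^n,\qquad\phi_n(x)=\big(d(x_i,x)/D\big)_{i\leq n}.\]
As $X=\varprojlim\phi_n(X)$, one has $FX=\varprojlim F(\phi_n(X))$. Thus $F\phi_n(a)\neq F\phi_n(b)$ for large $n$. Also $F\phi_n(a)\notin I^n$ for large $n$, for otherwise these elements would form the thread of a point of $X$. So $d_k(a,b)>0$ for some $k$. Being a continuous metric on a compactum, $d_F$ induces the topology of $FX$.

\emph{Maps.} Let $f:X\to Y$ satisfy $\Lip f\leq K$, with $K>0$. If $\phi$ is admissible for $d_0$ on $Y$, then $\phi f/K$ is admissible on $X$. If $(r,\phi)$ is admissible for $d_k$ on $Y$, then $(r/K,\phi f)$ is admissible on $X$. With Proposition \ref{mean}(b) we obtain $\Lip Ff\leq K$. So $\Lip Ff\leq\Lip f$, and (M2) gives equality. Finally, if $f$ is an isometric embedding, every admissible $\phi$ on $X$ extends to $Y$ with the same Lipschitz constant, by McShane's theorem applied to each coordinate. This gives (M1).
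\end{proof}

\section{The Yoneda pairing and the Barr extension of a metrized functor}

In this section $F$ is a seminormal functor with an arbitrary metrization, and $Y$ is a compact metric space with $\diam Y\leq1$.

Let $A\subseteq Y$ be closed, and let $\phi:A\to[1,\infty)$ be a presheaf. The Yoneda embedding $\sy:A\to C(A,\R)$ is isometric, and $\|\phi-\sy x\|=\phi(x)$. Thus $A_\phi=\sy(A)\cup\{\phi\}$ is Kat\v{e}tov's one-point extension of $A$ by $\phi$ \cite{Katetov}. Following $(**)$, we define for $a\in FA$
\[\langle a,\phi\rangle=d(F\sy(a),\phi),\]
with the distance taken in $F(A_\phi)$. By (M1), this number is invariant under isometries of the pair $(A,\phi)$, and it does not change when $A$ is enlarged and $\phi$ is extended. By (M2), $\langle x,\phi\rangle=\phi(x)$ for $x\in A$. The triangle inequality and (M3) therefore give:

\begin{lem}\label{pairing}
Let $A,B\subseteq Y$ be closed, let $a\in FA$, $b\in FB$, $x\in A$, and let $\phi:A\cup B\to[1,\infty)$ be a presheaf. Then
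\[\big|\langle b,\phi|_B\rangle-\langle a,\phi|_A\rangle\big|\leq d(a,b)\quad\text{and}\quad\big|\langle a,\phi|_A\rangle-\phi(x)\big|\leq d(a,x)\leq1.\]
\end{lem}

Nothing quantitative is known about how $\langle a,\phi\rangle$ reacts to small changes of $\phi$. We get around this by using the first inequality only in telescoping sums, and the second one at their ends.

\begin{prop}\label{separation}
For non-empty closed $A,B\subseteq Y$ and all $n$, one has $\dist(F^nA,F^nB)\geq\dist(A,B)$.
\end{prop}

\begin{proof}
It suffices to treat $n=1$ and $s=\dist(A,B)>0$. Given $a\in FA$ and $b\in FB$, let $a_i=a$ for even $i$ and $a_i=b$ for odd $i$. Put $\Lambda_i=\langle a_i,1+is\rangle$, using the constant presheaf on $A$ or $B$, respectively. Consecutive constants combine to a presheaf on $A\cup B$. Hence $\Lambda_{i+1}-\Lambda_i\leq d(a,b)$, while $|\Lambda_i-1-is|\leq1$. So $ks-2\leq k\,d(a,b)$ for all $k$, and $s\leq d(a,b)$.
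\end{proof}

A \emph{midpoint} for $F$ is an element $m\in F\{0,1\}$ fixed by the transposition of $0$ and $1$. We write $m(x,y)$ for its image under $0\mapsto x$, $1\mapsto y$. For a list $(y_i)$ of $2^k$ points of $Y$, let $[y_i]_i\in F^kY$ be obtained by applying $m$ along a complete binary tree with leaves $y_i$.

\begin{prop}\label{midpoint}
If $F$ has a midpoint, then any two lists of $2^k$ points of $Y$ satisfy
\[d([y_i]_i,[z_i]_i)\geq2^{-k}\sum_i\min_jd(y_i,z_j).\]
\end{prop}

\begin{proof}
Let $a=m(x,y)$ and $b=m(z,w)$, and let $\phi$ be a presheaf on $\{x,y,z,w\}$. Put $\alpha=\frac12(\phi(x)+\phi(y))$ and $\beta=\frac12(\phi(z)+\phi(w))$. We claim that $|\beta-\alpha|\leq d(a,b)$, and may assume $s=\beta-\alpha\geq0$. The transposition of $\{x,y\}$ is an isometry that fixes $a$ and changes the sign of $\phi-\alpha$, and likewise for $b$. Restricting presheaves to $\{x,y\}$ and $\{z,w\}$, respectively, we may thus put, for $t\geq2$,
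\begin{align*}
P(t)&=\langle a,t+(\phi-\alpha)\rangle=\langle a,t-(\phi-\alpha)\rangle,\\
Q(t)&=\langle b,t+(\phi-\beta)\rangle=\langle b,t-(\phi-\beta)\rangle.
\end{align*}
Now $t+(\phi-\alpha)=(t+s)+(\phi-\beta)$ and $t-(\phi-\beta)=(t+s)-(\phi-\alpha)$. So Lemma \ref{pairing} gives
\[Q(t+s)-P(t)\leq d(a,b)\quad\text{and}\quad P(t+s)-Q(t)\leq d(a,b).\]
Hence $P(t+2ns)-P(t)\leq2n\,d(a,b)$ for all $n$. Since $|P(t)-t|\leq2$, the claim follows.

By induction on $k$, the claim shows that $[y_i]_i\mapsto2^{-k}\sum_i\phi(y_i)$ is a well-defined presheaf on the set of all such elements of $F^kY$, for every presheaf $\phi$ on $Y$. Take $\phi=\min_jd(-,z_j)$.
\end{proof}

Upper bounds come from the Barr extension. For a compact metric space $X$ and $\ep\geq0$, define closed, reflexive and symmetric relations $R^n_\ep$ on $F^nX$ by
\[R^0_\ep=\{(x,y)\mid d(x,y)\leq\ep\},\qquad R^{n+1}_\ep=\{(F\pi_1(c),F\pi_2(c))\mid c\in FR^n_\ep\}.\]
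We write $a\sim_\ep b$ for $(a,b)\in R^n_\ep$. For a compactum $Z$ and continuous maps $f,g:Z\to F^nX$, the definition gives
\begin{equation}\label{rule}
\big(\forall z\in Z:\ f(z)\sim_\ep g(z)\big)\ \Longrightarrow\ \big(\forall c\in FZ:\ Ff(c)\sim_\ep Fg(c)\big).
\end{equation}
Let
\[\Omega_X(\ep)=\sup\{d(a,b)\mid n\geq0,\ (a,b)\in R^n_\ep\}.\]

\begin{prop}\label{modulus}
If $F$ preserves surjections and the metrization is uniform, then $\Omega_X(\ep)\to0$ as $\ep\to0$.
\end{prop}

\begin{proof}
By induction, $(F^n\pi_1,F^n\pi_2)$ maps $F^nR^0_\ep$ onto $R^n_\ep$. Suppose the assertion fails. As $\Omega_X$ is monotone, there are then $\gamma>0$ and elements $c_k\in F^{n_k}R^0_{1/k}$ with
\[d(F^{n_k}\pi_1(c_k),F^{n_k}\pi_2(c_k))\geq\gamma\quad\text{for all }k\geq1.\]
For $t\in I$, let $c_k(t)\in F^{n_k}(X^2\times I)$ be the image of $c_k$ under $(x,y)\mapsto(x,y,t)$. It depends continuously on $t$, by repeated use of Lemma \ref{joint}. Choose a strictly decreasing sequence $t_k\to0$ with $d(c_k(t_k),c_k(0))<1/k$, and consider the compact subspace
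\[Z=(X^2\times\{0\})\cup\bigcup_k\big(R^0_{1/k}\times\{t_k\}\big)\]
of $X^2\times I$. Define $f:Z\to X$ by $f(x,y,0)=x$ and $f(x,y,t_k)=y$. This map is continuous, since $d(x,y)\leq1/k$ on the $k$-th slice. By (M1), $c_k(0)$ and $c_k(t_k)$ have distance less than $1/k$ in $F^{n_k}Z$. Their images under $F^{n_k}f$ have distance at least $\gamma$, contrary to (M4).
\end{proof}

\section{A normal functor without a uniform metrization}

We shall join two normal functors. The first, $S$, allows small negative masses. We show that these force an increase of certain distances between $\sim_\ep$-related elements, at the cost of some coordinates of an auxiliary cube. As the increase is small, a cube of very large dimension is needed. The second functor, $G$, makes it possible to move in all directions of such a cube at once.

We begin with some constants, which do not depend on any metrization. For an integer $L\geq3$, let $J_L=\{0,\frac1L,\dots,1\}$. The Hales--Jewett theorem \cite{HJ} says that, for a finite alphabet $A$ and a given number of colours, every colouring of a sufficiently high power of $A$ has a monochromatic combinatorial line. (Such a line consists of the words that have one variable letter on a fixed non-empty set of positions, and fixed letters elsewhere.) Applied to $A=J_L^n$, it gives a number $H=\HJ(L,n)$ with the following property:
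\begin{quote}
for every colouring of $J_L^H$ with at most $L^6$ colours, there is an isometric embedding $e:J_L^n\to J_L^H$ with monochromatic image.
\end{quote}
Let $N_L$ be the result of applying $n\mapsto1+\HJ(L,n)$ to the number $1$, $L^3$ times in succession, and put $\rho_L=1/(LN_L)$. Choose $C_k\geq1$ with $C_k\rho_L\geq1$ for all $L\leq k$, and let
\[\omega(r)=\inf_{k\geq1}\big(1/k+C_kr\big)\qquad(r\geq0).\]
The function $\omega$ is concave, monotone and continuous, with $\omega(0)=0$; hence it is subadditive. Moreover,
\begin{equation}\label{omega}
\omega(r)\geq r\quad\text{and}\quad\omega(\rho_L)\geq1/L.
\end{equation}

For a compactum $X$, let
\[SX=\{\alpha\delta_x-\beta\delta_y+\gamma\delta_z\mid x,y,z\in X,\ \alpha-\beta+\gamma=1,\ 0\leq2\beta\leq\min\{\alpha,\gamma\}\}.\]
This set of signed measures carries the weak$^*$ topology, and maps act by push-forward. Let $GX$ be the subspace of $\exp X\times I^{C(X,I)}$ formed by the pairs $(A,\mu)$ such that $\mu$ vanishes on constant functions and
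\[|\mu(\phi)-\mu(\psi)|\leq\omega(\|\phi-\psi\|_A)\quad\text{for all }\phi,\psi\in C(X,I).\]
Here $A$ is a non-empty closed subset of $X$, and $\|\cdot\|_A$ is the supremum over $A$. Maps act by $Gf(A,\mu)=(f(A),\mu(-\circ f))$. Finally, $(S\vee G)X$ is obtained by gluing $SX$ and $GX$ along their copies of $X$.

\begin{prop}\label{normal}
The functors $S$, $G$ and $S\vee G$ are normal.
\end{prop}

\begin{proof}
All three clearly preserve the empty and the one-point space.

The admissible triples $(\alpha,\beta,\gamma)$ form a compact set $T$, and $SX$ is a continuous image of $T\times X^3$. So $SX$ is compact, and $S$ preserves weight and surjections. No non-empty subfamily of the non-zero coefficients among $\alpha,-\beta,\gamma$ has sum zero. Hence the measure-theoretic support of $Sf(a)$ is the image of that of $a$. For closed $B\subseteq X$, the map $SB\to SX$ is injective, and its image consists of the elements supported in $B$. It follows that $S$ preserves embeddings, intersections and preimages. For $X=\varprojlim X_i$, the map $SX\to\varprojlim SX_i$ is injective by the Stone--Weierstrass theorem. It is surjective because the fibres of $T\times X_i^3\to SX_i$ over a thread form an inverse system of non-empty compacta.

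The conditions defining $GX$ are closed, so $GX$ is compact. Each $\mu$ is determined by its values on a dense subset of $C(X,I)$, so $G$ preserves weight. For closed $B\subseteq X$, Tietze's theorem shows that $GB\to GX$ is injective, with image $\{(A,\mu)\mid A\subseteq B\}$. Hence $G$ preserves embeddings, intersections and preimages. Let $f:X\to Y$ be surjective, $(B,\nu)\in GY$ and $A=f^{-1}(B)$. The assignment $\psi f\mapsto\nu(\psi)$ is non-expansive for the pseudometric $\omega(\|\cdot\|_A)$. A McShane extension $\mu$ of it satisfies $Gf(A,\mu)=(B,\nu)$. Next, let $(A_i,\mu_i)$ be a thread over $X=\varprojlim X_i$, with projections $p_i$. Then $A=\varprojlim A_i$ is the only closed set with $p_i(A)=A_i$ for all $i$. The assignment $\psi p_i\mapsto\mu_i(\psi)$ is well defined and non-expansive for $\omega(\|\cdot\|_A)$, and its domain is dense in $C(X,I)$. So the thread comes from exactly one element of $GX$.

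For closed $B\subseteq X$, the space $(S\vee G)B$ embeds into $(S\vee G)X$ and meets $SX$ and $GX$ in $SB$ and $GB$. A thread for $S\vee G$ lies entirely in $S$ or entirely in $G$, and if it lies in both, it is the thread of a point. With these two observations all properties pass to $S\vee G$.
\end{proof}

With $\osc\phi=\max\phi-\min\phi$, we define for $t\in I$
\[\theta_t=\big(I,\ \tfrac t4\osc\big)\in GI.\]

\begin{lem}\label{theta}
Let $D_L=\{(r,r')\in I^2\mid|r-r'|\leq\rho_L\}$. If $|t-t'|\leq1/L$, there is $c\in GD_L$ with $G\pi_1(c)=\theta_t$ and $G\pi_2(c)=\theta_{t'}$.
\end{lem}

\begin{proof}
For $\phi,\psi\in C(I,I)$ put $\Delta=\|\phi\pi_1-\psi\pi_2\|_{D_L}$ and $o=\osc\phi\leq1$. Then $\|\phi-\psi\|\leq\Delta$, and $|\phi(r)-\phi(r')|\leq2\Delta$ on $D_L$. Since $1/\rho_L$ is an integer, $o\rho_L\leq2\Delta$. Concavity and (\ref{omega}) give
\[o/L\leq o\,\omega(\rho_L)\leq\omega(o\rho_L)\leq2\omega(\Delta),\]
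and therefore $|t\osc\phi-t'\osc\psi|\leq o/L+2\Delta\leq4\omega(\Delta)$. So the assignments $\phi\pi_1\mapsto\frac t4\osc\phi$ and $\psi\pi_2\mapsto\frac{t'}4\osc\psi$ together define a partial function on $C(D_L,I)$ that is non-expansive for $\omega(\|\cdot\|)$. Take a McShane extension $\mu$ of it, and $c=(D_L,\mu)$.
\end{proof}

For the next four lemmas, \emph{let $F$ be a normal functor that contains $S$ and $G$ as subfunctors, and suppose that $F$ carries a uniform metrization}. Note that $\frac12\delta_0+\frac12\delta_1$ is a midpoint for $F$. We work with the single space
\[X=E\times\T\times I,\]
where $E$ has $64$ points at mutual distance $1$, and $\T=\R/2\mathbb{Z}$ has the arc metric $|t-t'|_\T$. All spaces $F^\ell X$ have diameter $1$. We put $X_\tau=E\times\T\times\{\tau\}$ and $\Omega=\Omega_X$. By Proposition \ref{modulus}, $\Omega(\ep)\to0$ as $\ep\to0$.

Although $X$ is compact, its iterates contain cubes of every dimension whose opposite faces stay apart. Such growth of iterated Kantorovich metrics is known from Vershik's theory of filtrations \cite{Vershik}. Proposition \ref{midpoint} forces it on every metrization.

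\begin{lem}\label{cube}
For every $N$ there are $\ell$ and a continuous map $x:I^N\times I\to F^\ell X$ with $x(w,\tau)\in F^\ell X_\tau$, such that
\begin{enumerate}
\item[\rm(a)] $x(w,\tau)\sim_\ep x(w',\tau')$ whenever $\sum_i|w_i-w_i'|\leq\ep$ and $|\tau-\tau'|\leq\ep$;
\item[\rm(b)] $d(x(w,\tau),x(w',\tau'))\geq\frac14$ whenever $|w_i-w_i'|=1$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a continuous map $y:\T\times I\to F^\ell X$ a \emph{sheet} if $y(z)\in F^\ell(E\times\{z\})$ for all $z$, and $y(z)\sim_\ep y(z')$ whenever $d(z,z')\leq\ep$. By Lemma \ref{joint} and (\ref{rule}), the pointwise bracket $[y_i]_i$ of $2^k$ sheets with the same $\ell$ is again a sheet.

Suppose that $q$ is a power of $2$, and that some $F^\ell X$ has $q^2$ sheets whose images have mutual distance at least $c$. Index them by $\mathbb{F}_q^2$. For each polynomial $P$ over $\mathbb{F}_q$ of degree at most $3$, form the sheet $[y_{(i,P(i))}]_{i\in\mathbb{F}_q}$. Distinct polynomials agree in at most three points. By Proposition \ref{midpoint}, we obtain $q^4$ sheets whose images have mutual distance at least $c(1-3/q)$. Start with $\ell=0$, $q=8$, $c=1$, and repeat. Since $\prod_{j\geq0}(1-3/8^{2^j})\geq1-\frac37>\frac12$, we find, for some $\ell$, sheets $y_\xi$ indexed by $\xi\in\{0,1\}^N$ whose images have mutual distance at least $\frac12$.

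Put $x(w,\tau)=[y_\xi(\xi\cdot w,\tau)]_\xi$, where $\xi\cdot w=\sum_i\xi_iw_i$ is read modulo $2$. Then (a) follows from (\ref{rule}). By Proposition \ref{separation}, every sheet satisfies $d(y(t,\tau),y(t',\tau'))\geq|t-t'|_\T$. So Proposition \ref{midpoint} gives
\[d(x(w,\tau),x(w',\tau'))\geq2^{-N}\sum_\xi\min\big\{\tfrac12,\ |\xi\cdot(w-w')|_\T\big\}.\]
If $|w_i-w_i'|=1$, changing $\xi_i$ moves $\xi\cdot(w-w')$ to its antipode. Hence at least half of the summands equal $\frac12$, which proves (b).
\end{proof}

\begin{lem}\label{kappa}
There is $\kappa\in(0,\frac14]$ with the following property. Let $\ell\geq0$, and let $f_1,f_2:I\to F^\ell X$ satisfy
\begin{equation}\label{paths}
d(f_j(r),f_j(r'))\leq\Omega(|r-r'|)\quad\text{and}\quad d(f_j(0),f_j(1))\geq\tfrac14
\end{equation}
for $j=1,2$ and all $r,r'$. Then $d(Ff_1(\theta_{t_1}),Ff_2(\theta_{t_2}))\geq\kappa$ whenever $|t_1-t_2|\geq\frac14$.
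\end{lem}

\begin{proof}
Let $K$ be the space of functions $g:I\to I$ with $|g(r)-g(r')|\leq\Omega(|r-r'|)$. It is compact. The Yoneda map $y\mapsto\big(d(f_1(-),y),\,d(f_2(-),y)\big)$ embeds $f_1(I)\cup f_2(I)$ isometrically into $K^2$. By (M1) we may therefore replace $F^\ell X$ by $K^2$, which does not depend on $\ell$. The admissible quadruples $(f_1,f_2,t_1,t_2)$ now form a compact set, on which the distance in question is continuous by Lemma \ref{joint}. It never vanishes, because for a non-constant $f$ the second component of $Gf(\theta_t)$ has supremum $t/4$.
\end{proof}

Consider the numbers
\[\eta_L=\max_{y,z\in I}d\big((1-\tfrac1L)\delta_y+\tfrac1L\delta_z,\ y\big),\]
computed in $FI$. They tend to $0$ by compactness. By (M1), the same distance is at most $\eta_L$ for any two points $y,z$ of any $F^\ell X$. We now fix $L$ so large that
\begin{equation}\label{choice}
L\geq8/\kappa,\qquad\eta_L\leq\kappa/8,\qquad\Omega(1/L)\leq\kappa/2,
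\end{equation}
and abbreviate $\sim_{1/L}$ to $\sim$. An \emph{$(n,s)$-array} is a family of elements $x^\iota_w$ of some $F^\ell X$, indexed by $\iota\in\{0,1\}$ and $w\in J_L^n$, such that
\begin{enumerate}
\item[(A1)] $x^0_w\sim x^1_{w'}$ whenever $\|w-w'\|\leq1/L$;
\item[(A2)] $d(x^\iota_w,x^{\iota'}_{w'})\geq\kappa$ for all $\iota,\iota'$, whenever $\|w-w'\|\geq\frac14$;
\item[(A3)] $d(x^0_w,x^1_{w'})\geq s$ for all $w,w'$.
\end{enumerate}
By (A1), (A3) and (\ref{choice}), every array satisfies
\begin{equation}\label{bound}
s\leq\Omega(1/L)\leq\kappa/2.
\end{equation}

\begin{lem}\label{start}
There is an $(N_L,1/L)$-array.
\end{lem}

\begin{proof}
Let $N=N_L$, and let $x_0:I^N\times I\to F^\ell X$ be the map of Lemma \ref{cube}. For $j=1,\dots,N$ define continuous maps $x_j:I^N\times I\to F^{\ell+j}X$ by
\[x_j(w,\tau)=Ff_{w,\tau}(\theta_{w_j}),\quad\text{where}\quad f_{w,\tau}(r)=x_{j-1}(w_1,\dots,w_{j-1},r,w_{j+1},\dots,w_N,\tau).\]
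Then $x_j(w,\tau)\in F^{\ell+j}X_\tau$. We show by induction on $j$ that $a=x_j(w,\tau)$ and $b=x_j(w',\tau')$ satisfy:
\begin{enumerate}
\item[(1)] $a\sim_\ep b$, if $\tau=\tau'$ and $w,w'$ differ only in one coordinate $i>j$, by at most $\ep$;
\item[(2)] $a\sim b$, if $|\tau-\tau'|\leq1/L$, $|w_i-w_i'|\leq1/L$ for all $i\leq j$, and $|w_i-w_i'|\leq\rho_L$ for all $i>j$;
\item[(3)] $d(a,b)\geq\frac14$, if $|w_i-w_i'|=1$ for some $i>j$;
\item[(4)] $d(a,b)\geq\kappa$, if $|w_i-w_i'|\geq\frac14$ for some $i\leq j$.
\end{enumerate}
For $j=0$ this is Lemma \ref{cube}, since $N\rho_L=1/L$. In the step from $j-1$ to $j$, assertion (1) follows from (\ref{rule}) with $Z=I$. Assertion (2) follows from (\ref{rule}) with $Z=D_L$, applied to the maps $f_{w,\tau}\pi_1$ and $f_{w',\tau'}\pi_2$ and to the element $c$ of Lemma \ref{theta}. Assertion (3), and assertion (4) for $i<j$, follow from Proposition \ref{separation}, applied to the images of $f_{w,\tau}$ and $f_{w',\tau'}$. Finally, these two paths satisfy (\ref{paths}), by (1) and (3) for $j-1$. So Lemma \ref{kappa} gives (4) for $i=j$.

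Put $x^0_w=x_N(w,0)$ and $x^1_w=x_N(w,1/L)$. Then (2) gives (A1), and (4) gives (A2). Condition (A3) follows from Proposition \ref{separation}, as $\dist(X_0,X_{1/L})=1/L$.
\end{proof}

The next lemma is the main step. A negative mass travelling from $1$ to $0$ shifts weight from $0$ to $1$, and the Yoneda pairing records this as a gain in distance. The identities involved are an approximate form of those of Hagemann and Mitschke \cite{HM}.

\begin{lem}\label{gain}
Let $s\geq1/L$ and $H=\HJ(L,n)$. If there is a $(1+H,s)$-array, then there is an $(n,s+L^{-3})$-array.
\end{lem}

\begin{proof}
Write the given array as $x^\iota_{r,w}$, with $r\in J_L$ and $w\in J_L^H$. For $1\leq j\leq L-2$ and $p\in J_L$, consider
\[b_{j,p}=\tfrac{L-j}{L}\,\delta_0-\tfrac1L\,\delta_p+\tfrac{j+1}{L}\,\delta_1\in SJ_L.\]
One has $b_{j,0}=b_{j+1,1}$ for $j<L-2$. Letting $p$ decrease from $1$ to $0$ for each $j$ in turn, we obtain a sequence $b_0,\dots,b_M$, with $M=L(L-2)$ and
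\[b_0=(1-\tfrac1L)\delta_0+\tfrac1L\delta_1,\qquad b_M=\tfrac1L\delta_0+(1-\tfrac1L)\delta_1.\]
Each pair $(b_i,b_{i+1})$ has the form $(b_{j,p},b_{j,p-1/L})$. Its members are the images of one element of $S\{1,2,3\}$ under the maps $(0,p,1)$ and $(0,p-\frac1L,1)$.

Let $a_i(w)$ and $A_i(w)$ be the images of $b_i$ and of $\supp b_i$ under $r\mapsto x^{i\bmod2}_{r,w}$, so that $a_i(w)\in FA_i(w)$. By (A1), the symmetry of $\sim$ and (\ref{rule}),
\begin{equation}\label{newA1}
a_i(w)\sim a_{i+1}(w')\quad\text{whenever }\|w-w'\|\leq1/L.
\end{equation}
By (A2) and Proposition \ref{separation},
\begin{equation}\label{newA2}
d(a_i(w),a_{i'}(w'))\geq\kappa\quad\text{for all }i,i',\text{ whenever }\|w-w'\|\geq\tfrac14.
\end{equation}

Let $\chi:I\to I$ be $0$ on $[0,\frac14]$, $1$ on $[\frac34,1]$, and linear in between. Define $\phi_{i,w}$ on $A_i(w)$ by
\[\phi_{i,w}(x^{i\bmod2}_{r,w})=1+is+\tfrac\kappa2\chi(r)\qquad(r\in\supp b_i).\]
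Of two distinct $r,r'\in\supp b_i$, one is $0$ or $1$. So $\chi(r)=\chi(r')$ unless $|r-r'|\geq\frac14$, in which case (A2) applies. Hence $\phi_{i,w}$ is a well-defined presheaf.

We claim that, for all $w$ and $w'$, the functions $\phi_{i,w}$ and $\phi_{i+1,w'}$ combine to a presheaf on $A_i(w)\cup A_{i+1}(w')$. The two sets are disjoint by (A3). Take $r\in\{0,p,1\}$ and $r'\in\{0,p-\frac1L,1\}$. The values at the corresponding points differ by
\[\Delta=s+\tfrac\kappa2\big(\chi(r')-\chi(r)\big).\]
If $|r-r'|\geq\frac14$, then $|\Delta|\leq\kappa$ by (\ref{bound}), and (A2) applies. If $|r-r'|<\frac14$ and one of $r,r'$ is $0$ or $1$, then $\Delta=s$, and (A3) applies. In the remaining case $r=p$ and $r'=p-\frac1L$. Then $0\leq s-\kappa/L\leq\Delta\leq s$, and (A3) applies again. This proves the claim.

Put $\Lambda_i(w)=\langle a_i(w),\phi_{i,w}\rangle$. By the claim and Lemma \ref{pairing},
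\begin{equation}\label{step}
d(a_i(w),a_{i+1}(w'))\geq\Lambda_{i+1}(w')-\Lambda_i(w)\quad\text{for all }w,w'.
\end{equation}
The second inequality of that lemma, at the points with $r=0$ and $r=1$, gives
\[|\Lambda_i(w)-1-is|\leq1,\qquad\Lambda_0(w)\leq1+\eta_L,\qquad\Lambda_M(w)\geq1+Ms+\tfrac\kappa2-\eta_L.\]
By (\ref{choice}), $\Lambda_M(w)-\Lambda_0(w)\geq Ms+\kappa/4$. So for every $w$ we can choose $i<M$ with
\begin{equation}\label{jump}
\Lambda_{i+1}(w)-\Lambda_i(w)\geq s+\frac{\kappa}{4L^2}\geq s+2L^{-3}.
\end{equation}
Colour $w$ by the pair $(i,\lfloor L^3\Lambda_i(w)\rfloor)$. There are at most $L^2(2L^3+1)\leq L^6$ colours. Let $e:J_L^n\to J_L^H$ be an isometric embedding with monochromatic image, let $i$ be the first component of its colour, and put
\[\tilde x^0_v=a_i(e(v)),\qquad\tilde x^1_v=a_{i+1}(e(v))\qquad(v\in J_L^n).\]
Conditions (A1) and (A2) hold by (\ref{newA1}) and (\ref{newA2}). On the image of $e$, the values of $\Lambda_i$ differ by less than $L^{-3}$. So (\ref{step}) and (\ref{jump}) give, for all $v$ and $v'$,
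\[d(\tilde x^0_v,\tilde x^1_{v'})\geq\Lambda_{i+1}(e(v'))-\Lambda_i(e(v'))-L^{-3}\geq s+L^{-3}.\qedhere\]
\end{proof}

\begin{thm}\label{nonuniform}
No normal functor that contains $S$ and $G$ as subfunctors is uniformly metrizable. In particular, $S\vee G$ is normal and metrizable, but not uniformly metrizable.
\end{thm}

\begin{proof}
Suppose that such a functor has a uniform metrization, and choose $\kappa$ and $L$ as above. By the definition of $N_L$, Lemma \ref{gain} can be applied $L^3$ times in succession to the array of Lemma \ref{start}. The result is a $(1,1+1/L)$-array, which contradicts (\ref{bound}). The second assertion now follows from Proposition \ref{normal} and Theorem \ref{metrizable}.
\end{proof}

The difficulty in Theorem \ref{nonuniform} lies in the preservation of preimages. Without that requirement there is a much simpler example.

\begin{exmp}
Let $FX=\{\delta_x-\delta_y+\delta_z\mid x,y,z\in X\}$. For closed $B\subseteq X$, the space $FB$ still consists of the measures in $FX$ that are supported in $B$. So the arguments given for $S$ establish all conditions of normality except the one on preimages, and $F$ is metrizable by Theorem \ref{metrizable}. If $x\sim_\ep y\sim_\ep z$ in $F^nI$, then (\ref{rule}) gives
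\[x=\delta_x-\delta_y+\delta_y\ \sim_\ep\ \delta_y-\delta_y+\delta_z=z\quad\text{in }F^{n+1}I.\]
Hence $0\sim_\ep1$ in $F^nI$ as soon as $2^n\ep\geq1$, and by Proposition \ref{modulus} no metrization is uniform. For a normal functor this argument is impossible: since $F^n$ preserves preimages and intersections, two points of $X$ that are $\sim_\ep$-related in $F^nX$ have distance at most $\ep$.
\end{exmp}

\begin{rem}
(1) The proof of Theorem \ref{nonuniform} uses (M4) only through the conclusion of Proposition \ref{modulus}. Therefore no metrization of $F=S\vee G$ satisfies $d(Ff,Fg)\leq d(f,g)$ for all pairs of parallel continuous maps, since that inequality gives $\Omega_X(\ep)\leq\ep$. This contrasts with the discrete case, where preservation of preimages guarantees an identity-preserving lax extension to relations \cite{GHNSW2}.

(2) The functor $G$ has elements with infinite support. We do not know whether a normal functor whose supports have bounded finite size must be uniformly metrizable.
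\end{rem}

\begin{thebibliography}{99}

\bibitem{ACT}
A.~Akhvlediani, M.~M. Clementino, and W.~Tholen.
\newblock On the categorical meaning of Hausdorff and Gromov distances, I.
\newblock {\em Topology and its Applications}, 157(8):1275--1295, 2010.

\bibitem{BBKK}
P.~Baldan, F.~Bonchi, H.~Kerstan, and B.~K\"onig.
\newblock Coalgebraic behavioral metrics.
\newblock {\em Logical Methods in Computer Science}, 14(3), 2018.

\bibitem{BBKZ}
T.~Banakh, V.~Brydun, L.~Karchevska, and M.~Zarichnyi.
\newblock The $\ell^p$-metrization of functors with finite supports.
\newblock {\em arXiv:2004.02017}, 2020.

\bibitem{Barr}
M.~Barr.
\newblock Relational algebras.
\newblock {\em Lecture Notes in Mathematics}, 137:39--55. Springer, Berlin, 1970.

\bibitem{Fedorchuk}
V.~V. Fedorchuk.
\newblock Triples of infinite iterates of metrizable functors.
\newblock {\em Mathematics of the USSR-Izvestiya}, 36(2):411--433, 1991. Russian original 1990.

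\bibitem{GHNSW1}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder, and P.~Wild.
\newblock Kantorovich functors and characteristic logics for behavioural distances.
\newblock {\em arXiv:2202.07069}, 2022.

\bibitem{GHNSW2}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder, and P.~Wild.
\newblock Identity-preserving lax extensions and where to find them.
\newblock In {\em STACS 2025}, LIPIcs 327, article 40, 2025.

\bibitem{HM}
J.~Hagemann and A.~Mitschke.
\newblock On $n$-permutable congruences.
\newblock {\em Algebra Universalis}, 3:8--12, 1973.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
\newblock Regularity and positional games.
\newblock {\em Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem{Katetov}
M.~Kat\v{e}tov.
\newblock On universal metric spaces.
\newblock In {\em General Topology and its Relations to Modern Analysis and Algebra VI}, pages 323--330. Heldermann, Berlin, 1988.

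\bibitem{Kholturaev}
Kh.~F. Kholturaev.
\newblock On infinite iterations of the functor of idempotent probability measures.
\newblock {\em arXiv:1906.06800}, 2019.

\bibitem{LT}
H.~Lai and W.~Tholen.
\newblock Monads on $\mathcal{Q}$-$\mathbf{Cat}$ and their lax extensions to $\mathcal{Q}$-$\mathbf{Dist}$.
\newblock arXiv preprint, 2016.

\bibitem{Lepski}
O.~V. Lepski.
\newblock On a problem of adaptive estimation in Gaussian white noise.
\newblock {\em Theory of Probability and its Applications}, 35(3):454--466, 1991.

\bibitem{McShane}
E.~J. McShane.
\newblock Extension of range of functions.
\newblock {\em Bulletin of the American Mathematical Society}, 40:837--842, 1934.

\bibitem{Pikhurko}
O.~Pikhurko.
\newblock Operators extending (pseudo-)metrics.
\newblock {\em arXiv:math/0012094}, 2000. First published 1994.

\bibitem{Shchepin}
E.~V. Shchepin.
\newblock Functors and uncountable powers of compacta.
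\newblock {\em Uspekhi Matematicheskikh Nauk}, 36(3):3--62, 1981.

\bibitem{TZ}
A.~Teleiko and M.~Zarichnyi.
\newblock {\em Categorical Topology of Compact Hausdorff Spaces}.
\newblock VNTL Publishers, Lviv, 1999.

\bibitem{Tong}
H.~Tong.
\newblock Some characterizations of normal and perfectly normal spaces.
\newblock {\em Duke Mathematical Journal}, 19:289--292, 1952.

\bibitem{Vershik}
A.~M. Vershik.
\newblock Theory of decreasing sequences of measurable partitions.
\newblock {\em St. Petersburg Mathematical Journal}, 6(4):705--761, 1995.

\bibitem{ZT}
A.~A. Zaitov and I.~I. Tojiev.
\newblock On uniform metrizability of the functor of idempotent probability measures.
\newblock {\em arXiv:1204.0074}, 2012.

\end{thebibliography}

\end{document}
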